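\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\varOmega}
\newcommand{\oh}{\varOmega_h}
\newcommand{\sh}{\varSigma_h}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vpi}{\varPi}
\newcommand{\ut}{\tilde u}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\qeg}{\hfill$/\!/\!/$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

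\begin{document}

\title[The practical DPG method for Friedrichs systems]{Stability of the practical DPG method for Friedrichs systems, with applications to spacetime Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultraweak discontinuous Petrov Galerkin (DPG) method is analyzed with the adjoint graph norm and with polynomial test functions on the original mesh. Its field variable is shown to be stable and quasi-optimal for symmetric positive first order systems with variable coefficients, in any dimension, once the test degree exceeds an explicit bound. The simplicial mesh need only be shape regular. It may be coarse or graded, and its interior facets may be characteristic or nearly so, in which case uniformly bounded Fortin operators need not exist. The proof is an energy estimate in a finite part inner product on piecewise polynomial distributions. A noncharacteristic condition is needed at the boundary of the domain. Without it, a fixed wellposed system is exhibited for which the method is unstable at every test degree. Using the strong form on one layer of boundary elements restores stability for all dissipative boundary conditions. Optimal convergence rates follow for Maxwell and acoustic equations in inhomogeneous media on unstructured spacetime meshes.
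\end{abstract}

\maketitle

\section{Introduction}

The appeal of the discontinuous Petrov Galerkin (DPG) method~\cite{DG11} is that a wellposed problem should automatically have a stable discretization. Carstensen, Demkowicz and Gopalakrishnan~\cite{CDG16} organized the proof of such a statement into two steps. First, the stability of a variational formulation passes to its version with broken test spaces. Second, a Fortin operator transfers it to the \emph{practical} method~\cite{GQ14}, which uses polynomial test functions in place of the exactly optimal ones of the \emph{ideal} method. The first step is very general, and the ideal method is well understood for Friedrichs systems~\cite{BDG13}. The second step was carried out in~\cite{CDG16,GQ14} for test spaces built from $H^1$, $H(\mathrm{curl})$ and $H(\mathrm{div})$. For a general first order system the test space is the graph space of the adjoint operator, and the second step has remained open. It is the subject of this paper.

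The difficulty is already present for scalar advection. Broersen, Dahmen and Stevenson~\cite{BDS18} proved stability for variable flow fields by breaking the test space on a subgrid of fixed but unspecified depth. On the original mesh, the Fortin construction of~\cite{DRM23} degenerates when a facet aligns with the flow. Recently, Cort\'es Castillo and Gopalakrishnan~\cite{CG26} constructed Fortin operators in a weighted graph norm for piecewise constant flow fields. Beyond the lowest order they need all mesh facets to be uniformly noncharacteristic, and they leave open both the removal of this condition and the treatment of more general fields. For spacetime acoustics, the error analysis of Gopalakrishnan and Sep\'ulveda~\cite{GS19} concerns the ideal method, while Ernesti and Wieners~\cite{EW19} rely on a numerically constructed Fortin operator.

Section~\ref{sec:dpg} describes the method and states the main result, Theorem~\ref{thm:main}. For systems that are symmetric positive in the sense of Friedrichs~\cite{F58}, it gives the stability and quasi-optimality of the field variable in $L^2$. The required test degree depends only on the dimension and on the degrees of the trial functions and of the coefficients. \emph{Nothing is assumed about the type of the system, the size or grading of the mesh, or the directions of the interior facets.} Such a result cannot come from a Fortin operator (see Remark~\ref{rem:nofortin}).

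Two tools take the place of that operator. In Section~\ref{sec:interp}, we use the mean value interpolation of Kergin, Hakopian and Goodman~\cite{G83,H82,K80} to show that a trial function with a small discrete residual solves the differential equation \emph{exactly}, up to small distributions carried by the mesh. These distributions are too singular for an $L^2$ energy estimate, and mollifying them at the local mesh size produces unbounded commutators on graded meshes. In Section~\ref{sec:fp}, we therefore mollify at a single scale and keep the Hadamard finite part as that scale tends to zero. Finite parts are a classical way to give meaning to divergent expressions~\cite{vdC59}. What is proved here (Theorem~\ref{thm:fp}) is that on a simplicial mesh they yield an extension of the $L^2$ inner product that is local, uniformly bounded, and compatible with integration by parts. The energy estimate is carried out in Section~\ref{sec:energy}, where Holmgren's theorem is used to control the boundary terms.

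Section~\ref{sec:maxwell} applies the theory to Maxwell equations in a perfectly conducting cavity, to acoustics, and to advection. To our knowledge, it contains the first convergence proofs for practical DPG methods for these wave systems on general unstructured spacetime meshes. Section~\ref{sec:counter} shows that our assumption at the boundary cannot be dropped. In particular, wellposedness alone does not make the practical method stable, however large the fixed test degree is.

\section{The DPG method for Friedrichs systems}\label{sec:dpg}

Let $\om\subset\RRR^d$, $d\ge2$, be a bounded Lipschitz polytope, and let $\oh$ be a conforming, shape regular mesh of closed simplices $K$. By a \emph{mesh simplex} $\tau$ we mean an element or any of its subsimplices. We write $h_\tau$ for the largest diameter of an element containing $\tau$, and $\omega_\tau$ for the union of the elements meeting $\tau$. These elements are bounded in number and have comparable diameters. The $L^2$ inner products on domains and facets are denoted by $(\cdot,\cdot)$ and $\ip{\cdot,\cdot}$, and their norms by $\|\cdot\|$, with the set as a subscript unless it is $\om$. We also write $\ip{T,v}$ for the action of a distribution. All functions are real, since a complex system is a real system of twice the size.

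For $m'\times m$ matrix functions $A_j$ and $B$, put
\[
Au=\sum_{j=1}^d\d_j(A_ju)+Bu,\qquad
A^*v=-\sum_{j=1}^dA_j^t\d_jv+B^tv,\qquad
D_\xi=\sum_{j=1}^d\xi_jA_j .
\]
Allowing $m'>m$ lets us include constraints such as Gauss' laws. Let $W$ be the space of all $u\in L^2(\om)^m$ for which $\|u\|_W^2=\|u\|^2+\|Au\|^2$ is finite. With $P_p(\oh)$ denoting the piecewise polynomials of degree at most $p$, where $p\ge0$, the trial space is
\[
X_h=P_p(\oh)^m\times W_h,\qquad W_h\subseteq W\cap P_{p+1}(\oh)^m.
\]
The subspace $W_h$ supplies the interface variable and carries the boundary conditions. The ultraweak form and the test norm on an element with outward unit normal $n$ are
\begin{align}
b_K(u,U;y)&=(u,A^*y)_K+\ip{D_nU,y}_{\d K}=(u-U,A^*y)_K+(AU,y)_K,\label{eq:b}\\
\|y\|_{Y(K)}^2&=\|y\|_K^2+\|A^*y\|_K^2 .\nonumber
\end{align}
The broken graph space $Y$ is normed by $\|y\|_Y^2=\sum_K\|y\|_{Y(K)}^2$.

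As in the coupled formulations of~\cite{FKDL17}, we permit the strong form to be used on a set $\sh\subseteq\oh$, which may be empty. Given $f\in L^2(\om)^{m'}$, set
\[
\eta_K(u,U;f)=
\begin{cases}
\displaystyle\sup_{0\ne y\in P_r(K)^{m'}}\frac{|(f,y)_K-b_K(u,U;y)|}{\|y\|_{Y(K)}}, & K\notin\sh,\\[12pt]
\big(\|u-U\|_K^2+\|f-AU\|_K^2\big)^{1/2}, & K\in\sh,
\end{cases}
\]
and $\eta^2=\sum_K\eta_K^2$. The method finds
\begin{equation}\label{eq:method}
(u_h,U_h)\in X_h\quad\text{minimizing}\quad\eta(\cdot,\cdot\,;f).
\end{equation}
When $\sh=\emptyset$, this is the standard practical ultraweak DPG method.

In the following assumptions, $\varLambda\ge1$ is a fixed number.

\begin{assumption}\label{asm:coef}
On each element, $A_j$ and $B$ are polynomials of degree at most $q$, with $\|A_j\|_{W^{1,\infty}(K)}\le\varLambda$ and $\|B\|_{L^\infty(K)}\le\varLambda$. The matrix $D_n$ is continuous across each interior facet with normal $n$. The $A_j$ are continuous at every point of every element $K\notin\sh$.
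\end{assumption}

Thus the $A_j$ are Lipschitz if $\sh=\emptyset$. Nonpolynomial coefficients are to be replaced by interpolants, as in Corollary~\ref{cor:maxwell} below.

\begin{assumption}\label{asm:pos}
There is a continuous $m'\times m$ matrix function $S$, piecewise polynomial of degree at most $\varLambda$, with $\|S\|_{W^{1,\infty}(\om)}\le\varLambda$, such that all $S^tA_j$ are symmetric, the elementwise defined matrix
\[
Z=S^t\Big(B+\sum_j\d_jA_j\Big)-\frac12\sum_j\d_j(S^tA_j)
\]
satisfies $Zz\cdot z\ge|z|^2/\varLambda$ for all $z\in\RRR^m$, and $\ip{D_nU,SU}_{\d\om}\ge0$ for all $U\in W_h$.
\end{assumption}

These are Friedrichs' conditions for the operator $S^tA$. They originate in the identity
\begin{equation}\label{eq:fried}
(Au,Su)_K=(Zu,u)_K+\tfrac12\ip{D_nu,Su}_{\d K},
\end{equation}
valid for smooth $u$.

The last assumption concerns only the boundary of $\om$. A nonempty open convex cone $\varGamma$ is an \emph{exterior cone} at $y\in\d\om$ if $y+\varGamma$ does not meet $\om$ near $y$. Let $\varGamma^*$ be the set of unit vectors $\xi$ with $\xi\cdot z\ge0$ for all $z\in\varGamma$. We fix a finite family $\mathcal G$ of cones, independently of the mesh.

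\begin{assumption}\label{asm:bdr}
Each mesh facet $F\subset\d\om$ is of at least one of these types.
\begin{enumerate}
\item[(a)] $D_nU=0$ on $F$ for all $U\in W_h$.
\item[(b)] There is an orthogonal projection $\varTheta$ of $\RRR^m$ with $\varTheta S^tD_nU=S^tD_nU$ on $F$ for all $U\in W_h$. There are exterior cones $\varGamma_y\in\mathcal G$ at the points $y\in F$, a scalar polynomial $\chi_x(\xi)$, and a matrix polynomial $Q_x(\xi)$ such that, for all $x,y\in F$,
\[
Q_x(\xi)D_\xi(x)=\chi_x(\xi)\varTheta\quad\forall\xi\in\RRR^d,\qquad
|\chi_x(\xi)|\ge1/\varLambda\quad\forall\xi\in\varGamma_y^*.
\]
Here $\chi_x$ and $Q_x$ are homogeneous in $\xi$ of degrees $k$ and $k-1$, with $1\le k\le\varLambda$, and their coefficients are bounded by $\varLambda$ in $W^{1,\infty}(F)$.
\item[(c)] All elements meeting $F$ belong to $\sh$.
\end{enumerate}
\end{assumption}

Type (b) is a noncharacteristic condition. Note that $n\in\varGamma^*_y$ when $y$ is interior to $F$. The condition holds whenever $D_\xi(x)$ is uniformly injective for $\xi\in\varGamma_y^*$, because we may then take
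\begin{equation}\label{eq:det}
\varTheta=I,\qquad\chi_x(\xi)=\det(D_\xi^tD_\xi),\qquad Q_x(\xi)=\operatorname{adj}(D_\xi^tD_\xi)D_\xi^t .
\end{equation}
If $\om$ is convex, we may choose every $\varGamma_y$ to be the outer half space of $F$, and then it suffices that $D_n$ be uniformly injective on $F$. Type (c) can always be arranged, whatever the system and its boundary conditions.

Throughout, $C$ denotes a generic constant that depends only on $\om$, $\mathcal G$, $\varLambda$, $m$, $m'$, $p$, $q$, and the shape regularity of the mesh.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{asm:coef}, \ref{asm:pos} and~\ref{asm:bdr} hold and
\begin{equation}\label{eq:r}
r\ge d(p+q+1)+1 .
\end{equation}
Then
\begin{equation}\label{eq:stab}
\|u\|\le C\,\eta(u,U;0)\qquad\forall(u,U)\in X_h .
\end{equation}
The component $u_h$ of the solution of~\eqref{eq:method} is unique, and for every $u\in W$,
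\begin{equation}\label{eq:qo}
\|u-u_h\|\le C\inf_{(w,V)\in X_h}\big(\|u-w\|+\|u-V\|_W\big)+C\|f-Au\|.
\end{equation}
If $\sh=\emptyset$, then $\|u-V\|_W$ may be replaced by the smaller interface norm
\begin{equation}\label{eq:inorm}
\sup_{0\ne y\in Y}\frac{\sum_K\big[(A(u-V),y)_K-(u-V,A^*y)_K\big]}{\|y\|_Y}.
\end{equation}
\end{theorem}

When $\sh=\emptyset$ and $u$ solves $Au=f$, this is the bound that the ideal method would give for the error in the field. The proof occupies the next three sections.

\begin{remark}\label{rem:nofortin}
Let $A=\d_1+\delta\d_2+1$ on a fixed triangular mesh with an interior edge $F=[0,a]\times\{0\}$. Take $u=0$ and let $U$ be the quadratic bubble of $F$. Its only flux is $\pm\delta U$ on $F$, so $\eta(0,U;0)=O(\delta)$ as $\delta\downarrow0$, for any fixed $r$ and $\sh=\emptyset$. On the other hand, the indicator function of $\{0<x_2<\delta x_1\}$ in the element above $F$ has $Y$-norm of order $\delta^{1/2}$, and it gives a value of order $\delta$ in~\eqref{eq:b}. So every Fortin operator has norm at least of order $\delta^{-1/2}$, and the interface norm of $U$ cannot be added to the left hand side of~\eqref{eq:stab}. This is the degeneracy encountered in~\cite{BDS18,CG26,DRM23}.
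\end{remark}

\section{Representing the discrete residual}\label{sec:interp}

In this section, we turn the discrete residual into an identity between distributions. We begin with a geometric fact. For mesh simplices $\tau,\tau'$ and $x\in\tau$,
\begin{equation}\label{eq:geom}
C\dist(x,\tau')\ge
\begin{cases}\dist(x,\tau\cap\tau'),&\text{if }\tau\cap\tau'\ne\emptyset,\\ h_\tau,&\text{otherwise.}\end{cases}
\end{equation}
To see this, add up the hat functions of the vertices of $\tau$ that are not in $\tau'$. The sum vanishes on $\tau'$, and its value at $x$ is at least $h_\tau^{-1}$ times the right hand side. Its Lipschitz constant on $\bar\om$ is at most $C/h_\tau$, since $\om$ is a Lipschitz domain.

\subsection{Mesh distributions}
For a mesh simplex $\tau$ of codimension $c(\tau)$, let $\delta_\tau$ be the Lebesgue measure of $\tau$ (a unit mass if $\tau$ is a vertex), viewed as a distribution on $\RRR^d$. Fix an orthonormal basis of the normal space of $\tau$, and let $\d_\tau^\alpha$ denote derivatives along it. For a boundary facet the basis is the outward normal, and for an element only $\alpha=0$ occurs. Let $\M_s$ consist of the distributions
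\begin{equation}\label{eq:T}
T=\sum_\tau\sum_{|\alpha|\le s}\d_\tau^\alpha(T_{\tau,\alpha}\delta_\tau),\qquad T_{\tau,\alpha}\in P_s(\tau).
\end{equation}
The coefficients are unique. Indeed, if $\tau$ has maximal dimension among the simplices with a nonzero coefficient, then only its own terms are present near its relative interior, and they do not sum to zero. Hence
\[
\tn T^2=\sum_{\tau,\alpha}h_\tau^{-2|\alpha|-c(\tau)}\|T_{\tau,\alpha}\|_\tau^2
\]
defines a norm. On piecewise polynomials, which we always extend by zero outside $\om$, it is the $L^2$ norm. For a union $\omega$ of elements, $\M_s(\omega)$ is the subspace in which only $\tau\subseteq\omega$ occur. The same notation is used for vector valued distributions. The index $s$ will be raised finitely many times, but it stays bounded in terms of $d,p,q$ and $\varLambda$, so we let $C$ depend on it. Put
\[
\|v\|_{s,K}=\max_{|\alpha|\le s}h_K^{|\alpha|+d/2}\|\d^\alpha v\|_{L^\infty(K)} .
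\]

\begin{lemma}\label{lem:M}
Let $T\in\M_s(K)$. Then $\d_jT\in\M_{s+1}(K)$ and
\begin{gather}
\tn{\d_jT}\le Ch_K^{-1}\tn T,\label{eq:inv}\\
C^{-1}\tn T\le\sup\big\{\ip{T,v}:\ v\in C^\infty(\RRR^d),\ \|v\|_{s,K}\le1\big\}\le C\tn T.\label{eq:dual}
\end{gather}
Moreover, $T$ is a sum of terms $\d^\alpha(z\delta_K)$ with $|\alpha|\le s+d$ and $z\in P_{s+d}(K)$.
\end{lemma}

\begin{proof}
On each $\tau$, split $\d_j$ into a normal derivative and a derivative along a tangent vector $t$. By the divergence theorem on $\tau$,
\begin{equation}\label{eq:tang}
(t\cdot\nabla)(z\delta_\tau)=(t\cdot\nabla z)\delta_\tau-\sum_{\tau'}(t\cdot n_{\tau'})\,z\delta_{\tau'},
\end{equation}
where $\tau'$ runs over the facets of $\tau$ and $n_{\tau'}$ is the outward conormal. Vectors normal to $\tau$ are normal to $\tau'$, so the first claim and~\eqref{eq:inv} follow by scaling.

The upper bound in~\eqref{eq:dual} is the Cauchy--Schwarz inequality. If the lower bound failed, then after scaling to $h_K=1$ we could extract a sequence of simplices, normal bases and coefficients converging to a sum~\eqref{eq:T} that has nonzero coefficients but vanishes as a distribution. This contradicts uniqueness.

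Finally, if $a$ is the vertex of $\tau$ opposite to $\tau'$, and $H$ is the corresponding height, then the divergence theorem also gives
\[
Hz\delta_{\tau'}=\dive\nolimits_\tau\big((x-a)z\big)\,\delta_\tau-\dive\big((x-a)z\,\delta_\tau\big).
\]
Using this at most $d$ times proves the last claim.
\end{proof}

\subsection{Commuting interpolants}
The next lemma selects two consecutive members of the known scale of mean value interpolants~\cite{G83,H82,K80}; see also~\cite{W97}. We include a proof of the properties we need.

\begin{lemma}\label{lem:mv}
Let $\ell\ge1$ and $N=(d+1)(\ell+1)-1$. There are linear operators $\vpi,\vpi':C^\infty(K)\to P_{d\ell+1}(K)$ such that
\begin{subequations}
\begin{align}
\d_j\vpi v&=\vpi'\d_jv&&\text{for }j=1,\dots,d,\label{eq:comm}\\
(v-\vpi v,z)_K&=0&&\forall z\in P_{\ell-1}(K),\label{eq:momK}\\
\ip{v-\vpi v,z}_F&=0&&\forall z\in P_\ell(F),\text{ on every facet $F$ of }K,\label{eq:momF}
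\end{align}
\end{subequations}
and $\|\vpi v\|_K+\|\vpi'v\|_K\le C\|v\|_{N,K}$. The coefficients of the polynomials $\vpi v$ and $\vpi'v$, as functionals of $v$, belong to $\M_s(K)$ for some $s=s(d,\ell)$.
\end{lemma}

\begin{proof}
Let $\theta_0,\dots,\theta_N$ list the vertices of $K$, each $\ell+1$ times. For any sublist $(a_0,\dots,a_j)$, put
\[
I(a_0,\dots,a_j)v=\int_{s_i\ge0,\ s_1+\dots+s_j\le1}v\Big(a_0+\sum_{i=1}^js_i(a_i-a_0)\Big)\,ds .
\]
If the sublist consists of the vertices of $\tau$, repeated $\beta_i+1$ times, then Dirichlet's integral shows that this is a positive multiple of $\int_\tau\lambda^\beta v$, where the $\lambda_i$ are the barycentric coordinates of $\tau$. By the Hermite--Genocchi formula, its value for $v(x)=G^{(j)}(\xi\cdot x)$ is the divided difference $G[\xi\cdot a_0,\dots,\xi\cdot a_j]$.

With $\sigma_l$ denoting the elementary symmetric polynomial of degree $l$, define
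\[
(\vpi_iv)(x)=i!\sum_{j=i}^NI(\theta_0,\dots,\theta_j)\,\sigma_{j-i}\big((x-\theta_0)\cdot\nabla,\dots,(x-\theta_{j-1})\cdot\nabla\big)v,
\]
where $x$ is a parameter on which $\nabla$ and $I$ do not act. This is a polynomial of degree at most $N-i$. Let $LG$ be the Hermite interpolant of a univariate function $G$ at the nodes $\xi\cdot\theta_j$. Differentiating its Newton form $i$ times, we find that
\begin{equation}\label{eq:ridge}
v(x)=G^{(i)}(\xi\cdot x)\quad\implies\quad(\vpi_iv)(x)=(LG)^{(i)}(\xi\cdot x).
\end{equation}

Take $i=d+\ell-1$, $\vpi=\vpi_i$ and $\vpi'=\vpi_{i+1}$. Then $N-i=d\ell+1$. The bound and the statement about the coefficients follow from the formula. Since exponentials span a dense subspace of $C^{N+1}(K)$, it suffices to check the three identities for $v$ as in~\eqref{eq:ridge}. Both sides of~\eqref{eq:comm} then equal $\xi_j(LG)^{(i+1)}(\xi\cdot x)$. The moments $\int_K\lambda^\beta v$ with $|\beta|=\ell-1$ and $\int_F\lambda^\beta v$ with $|\beta|=\ell$ all correspond to sublists of length $i+1$. So they are fixed multiples of divided differences of $G$ at some of the interpolation nodes, and they do not change when $G$ is replaced by $LG$. These monomials span $P_{\ell-1}(K)$ and $P_\ell(F)$, which proves~\eqref{eq:momK} and~\eqref{eq:momF}.
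\end{proof}

\subsection{An exact equation}
Fix $(u,U)\in X_h$, and abbreviate $\eta_K(u,U;0)$ to $\eta_K$ and $\eta(u,U;0)$ to $\eta$. Let $\ut$ equal $U$ on the elements of $\sh$ and $u$ on the others. We write $\A\ut$ for $\sum_j\d_j(A_j\ut)+B\ut$, with derivatives taken in the sense of distributions on $\RRR^d$. Set
\[
\varPhi=\sum_{F\subset\d\om}\varPhi_F,\qquad\varPhi_F=D_nU\,\delta_F,\qquad A^K=\sum_jA_j^K\d_j,
\]
where $A_j^K$ is the value of $A_j$ at the barycenter $x_K$ of $K$.

\begin{lemma}\label{lem:rep}
Suppose Assumption~\ref{asm:coef} and~\eqref{eq:r} hold. Then there are $g_K,e_K\in\M_s(K)$, with $g_K=0$ for $K\in\sh$, such that
\begin{equation}\label{eq:exact}
\A\ut+\varPhi=\sum_K(A^Kg_K+e_K),\qquad\tn{g_K}+\tn{e_K}\le C\eta_K .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be smooth on $\RRR^d$. Since $U\in W$, its interior fluxes cancel, so
\[
\ip{\A\ut+\varPhi,v}=\sum_Kb_K(\ut,U;v).
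\]
If $K\in\sh$, the summand is $(AU,v)_K$, and we take $e_K=(AU)\delta_K$.

Let $K\notin\sh$. Apply Lemma~\ref{lem:mv} to each component, with $\ell=p+q+1$. We have
\[
b_K(u,U;v)=(Au,v)_K+\ip{D_n(U-u),v}_{\d K},
\]
where $Au$ has degree at most $\ell-1$ and $D_n(U-u)$ has degree at most $\ell$ on each facet. Hence $b_K(u,U;v)=b_K(u,U;\vpi v)$. Let $\psi$ be the $Y(K)$-Riesz representative of $b_K(u,U;\cdot)$ in $P_{d\ell+1}(K)^{m'}$. By~\eqref{eq:r}, $\|\psi\|_{Y(K)}\le\eta_K$. Define
\[
\ip{g_K,\phi}=(A^*\psi,\vpi'\phi)_K,\qquad
\ip{e_K,v}=(\psi,\vpi v)_K+\big(A^*\psi,(A^*-(A^K)^*)\vpi v\big)_K .
\]
Since $(A^K)^*\vpi=\vpi'(A^K)^*$ by~\eqref{eq:comm},
\[
b_K(u,U;v)=(\psi,\vpi v)_K+(A^*\psi,A^*\vpi v)_K=\ip{A^Kg_K+e_K,v}.
\]
An inverse inequality and $|A_j-A_j^K|\le Ch_K$ give $\|(A^*-(A^K)^*)\vpi v\|_K\le C\|\vpi v\|_K$. The bounds now follow from Lemma~\ref{lem:mv} and~\eqref{eq:dual}.
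\end{proof}

\section{A finite part inner product}\label{sec:fp}

Fix an even smooth function $\rho$ with integral one, supported in the unit ball, and let $\rho_\veps(x)=\veps^{-d}\rho(x/\veps)$. For a piecewise polynomial $z$, let $\{z\}$ be the mean of its two traces on a facet. On $\d\om$, one of these traces is zero.

\begin{theorem}\label{thm:fp}
For $T,T'\in\M_s$, the function $\veps\mapsto\ip{T,\rho_\veps*T'}$ agrees with a polynomial in $\veps$ and $1/\veps$ for all small $\veps>0$. Its constant term, denoted by $[T,T']$, is a symmetric bilinear form. It vanishes when $T$ and $T'$ have disjoint supports, and
\begin{subequations}
\begin{gather}
[\d_jT,T']=-[T,\d_jT'],\label{eq:skew}\\
\big|[T,T']\big|\le C\,\tn T\,\tn{T'},\label{eq:bdd}\\
[z,z']=(z,z'),\qquad[\phi\delta_F,z]=\ip{\phi,\{z\}}_F,\label{eq:cons}
\end{gather}
\end{subequations}
for all piecewise polynomials $z,z'$, facets $F$, and polynomials $\phi$.
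\end{theorem}

We do not claim that this form is positive, and we will not need it to be. The uniform bound~\eqref{eq:bdd} rests on the following lemma.

\begin{lemma}\label{lem:poly}
Let $K$ and $K'$ be elements that meet, and let $z,z'$ be polynomials. There is an $\veps_0>0$, depending only on $\om$ and the shape regularity, such that for every $|y|\le1$ the function
\[
J_y(\veps)=\int_{K\cap(K'+\veps y)}z(x)\,z'(x-\veps y)\,dx
\]
is a polynomial of degree at most $d+\deg z+\deg z'$ on $0<\veps\le\veps_0h_K$.
\end{lemma}

\begin{proof}
Let $\sigma=K\cap K'$ have dimension $j$. Choose orthogonal coordinates $x=(x',x'')\in\RRR^j\times\RRR^{d-j}$ in which $\sigma\subset\{x''=0\}$, and let $\mu_0(x'),\dots,\mu_j(x')$ be the barycentric coordinates of $\sigma$. The barycentric coordinates of $K$ that belong to vertices outside $\sigma$ are linear functions of $x''$ alone. The others have the form $\mu_i(x')-a_i(x'')$, where $a_i$ is linear and $|\nabla a_i|\le C/h_K$. Hence
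\[
K=\{x:\ x''\in\mathcal C,\ \ \mu_i(x')\ge a_i(x'')\text{ for }0\le i\le j\}
\]
for a closed cone $\mathcal C$. Likewise, $K'$ is described by a cone $\mathcal C'$ and linear functions $a_i'$. Therefore $(x',\veps\zeta)$ is in $K\cap(K'+\veps y)$ if and only if
\[
\zeta\in\mathcal Z:=\mathcal C\cap(\mathcal C'+y'')\qquad\text{and}\qquad\mu_i(x')\ge\veps m_i(\zeta)\quad\text{for }0\le i\le j,
\]
where $m_i(\zeta)=\max\{a_i(\zeta),\ a_i'(\zeta-y'')+y'\cdot\nabla\mu_i\}$. Neither $\mathcal Z$ nor $m_i$ depends on $\veps$.

Let $\zeta\in\mathcal Z$, let $x'$ be the barycenter of $\sigma$, and let $t>0$ be small. Then $(x',t\zeta)\in K$ and $(x',t(\zeta-y''))\in K'$, so~\eqref{eq:geom} gives $|\zeta|\le C$. Thus $|m_i|\le C/h_K$ on $\mathcal Z$, and we can choose $\veps_0$ so that $\kappa=1-\veps\sum_im_i(\zeta)$ is positive for $\veps\le\veps_0h_K$. The set $\{x':\mu_i(x')\ge\veps m_i(\zeta)\text{ for all }i\}$ is then the image of $\sigma$ under the homothety $\mu_i\mapsto\veps m_i(\zeta)+\kappa\mu_i$.

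We have parametrized $K\cap(K'+\veps y)$ by the fixed bounded set $\sigma\times\mathcal Z$. The parametrization is affine in $\veps$ and its Jacobian is $\veps^{d-j}\kappa^j$. The transformed integrand is therefore a polynomial in $\veps$ of the stated degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
First let $T\in\M_s(K)$ and $T'\in\M_s(K')$. If $K$ and $K'$ are disjoint, then $\ip{T,\rho_\veps*T'}=0$ for small $\veps$. Otherwise, by the last statement of Lemma~\ref{lem:M}, this function is a sum of terms
\[
\pm\veps^{-|\alpha|}\int(\d^\alpha\rho)(y)\,J_y(\veps)\,dy,\qquad|\alpha|\le2(s+d).
\]
By Lemma~\ref{lem:poly}, it equals $\sum_{|i|\le i_0}c_i(\veps/h_K)^i$ on the whole interval $0<\veps\le\veps_0h_K$, where $i_0$ depends only on $s$ and $d$. On the upper half of this interval, the upper bound of~\eqref{eq:dual}, applied first to $T'$ and then to $T$, bounds the function by $C\tn T\,\tn{T'}$. The functions $t^i$ with $|i|\le i_0$ are linearly independent on $[\veps_0/2,\veps_0]$, so $|c_0|\le C\tn T\,\tn{T'}$.

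For general $T$ and $T'$, assign each $\tau$ in~\eqref{eq:T} to one element containing it and sum over pairs of elements. Each element meets boundedly many others, so~\eqref{eq:bdd} follows from the Cauchy--Schwarz inequality.

Symmetry and~\eqref{eq:skew} hold for every $\veps$. Finally, whenever $\ip{T,\rho_\veps*T'}$ has a limit as $\veps\to0$, this limit is the constant term. This proves the statement about supports. It also proves~\eqref{eq:cons}, because $\rho_\veps*z$ converges boundedly, almost everywhere in $\om$ to $z$, and almost everywhere on $F$ to $\{z\}$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

Throughout this section, the hypotheses of Theorem~\ref{thm:main} are in force and we keep the notation of Lemma~\ref{lem:rep}. For vector valued distributions, $[\cdot,\cdot]$ is summed over the components. Equation~\eqref{eq:exact} says, roughly, that $\ut-\sum_Kg_K$ solves the system with a small source. Accordingly, we test it with
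\[
\varPsi=S\ut-\sum_KS_Kg_K,\qquad S_K=S(x_K).
\]

\begin{lemma}\label{lem:int}
We have $(Z\ut,\ut)+[\varPhi,\varPsi]\le C\eta\,(\|\ut\|+\eta)$.
\end{lemma}

\begin{proof}
Pairing~\eqref{eq:exact} with $\varPsi$ gives
\[
I_1-I_2+I_3+[\varPhi,\varPsi]=\Big[\sum_Ke_K,\varPsi\Big],
\]
where
\begin{gather*}
I_1=[\A\ut,S\ut],\qquad I_3=\sum_{K,K'}[A^Kg_K,S_{K'}g_{K'}],\\
I_2=\sum_K\big([\A\ut,S_Kg_K]+[A^Kg_K,S\ut]\big).
\end{gather*}
By~\eqref{eq:bdd}, the right hand side is at most $C\eta(\|\ut\|+\eta)$.

The first term is computed as for discontinuous Galerkin methods with centered fluxes (cf.~\cite{EG06}). Let $\ut^-$ and $\ut^+$ be the inner and outer traces on $\d K$. By~\eqref{eq:tang}, \eqref{eq:cons} and~\eqref{eq:fried},
\begin{align*}
I_1&=\sum_K\Big((A\ut,S\ut)_K-\ip{D_n\ut^-,S\{\ut\}}_{\d K}\Big)\\
&=(Z\ut,\ut)-\frac12\sum_K\ip{S^tD_n\ut^-,\ut^+}_{\d K}.
\end{align*}
The two contributions of an interior facet cancel, since $S^tD_n$ is symmetric and changes sign with $n$. On $\d\om$ we have $\ut^+=0$. Thus $I_1=(Z\ut,\ut)$.

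By~\eqref{eq:skew}, the summand of $I_2$ equals
\[
[B\ut,S_Kg_K]+\sum_j\big[\d_jg_K,\ \big((A_j^K)^tS-S_K^tA_j\big)\ut\big].
\]
Only elements $K\notin\sh$ contribute, and only the values of $\ut$ on $\omega_K$ matter. The matrix in parentheses vanishes at $x_K$ because $S^tA_j$ is symmetric. By the continuity in Assumptions~\ref{asm:coef} and~\ref{asm:pos}, it is bounded by $Ch_K$ on $\omega_K$. This compensates for the factor $h_K^{-1}$ in~\eqref{eq:inv}, so
\[
|I_2|\le C\sum_K\eta_K\|\ut\|_{\omega_K}\le C\eta\|\ut\|.
\]
Similarly, exchanging $K$ and $K'$ and using~\eqref{eq:skew},
\[
2I_3=\sum_{K\cap K'\ne\emptyset}\ \sum_j\big[\d_jg_K,\ \big((A_j^K)^tS_{K'}-S_K^tA_j^{K'}\big)g_{K'}\big].
\]
The matrices are again bounded by $Ch_K$, so $|I_3|\le C\eta^2$.
\end{proof}

It remains to estimate $[\varPhi,\varPsi]$. A direct application of~\eqref{eq:bdd} would lose a power of the mesh size. We will recover this power by showing that the singular part of $\sum_Kg_K$ is smaller at a noncharacteristic boundary than it is elsewhere.

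Fix a boundary facet $F$, let $K_F$ be the element containing it, and write $h=h_F$. Let $T$ be as in~\eqref{eq:T} and let $y\in F$. Near $y$, each $\tau\ni y$ coincides with its tangent cone at $y$. Expanding the coefficients about $y$, we see that $T$ agrees near $y$ with a finite sum of distributions that are homogeneous about $y$. The Taylor term of degree $i$ of $T_{\tau,\alpha}$ contributes to the part of degree $i-c(\tau)-|\alpha|$. Define
\[
\N_l=\{T\in\M_s(\omega_F):\ T\text{ has no part of degree less than $l$ at any }y\in F\}.
\]
Clearly $\d_j$ maps $\N_l$ into $\N_{l-1}$, with $s$ raised by one. The argument for the uniqueness of the coefficients also applies to cones, so
\begin{equation}\label{eq:N}
T\in\N_l\iff
\begin{array}{l}
\text{for all $\tau$ and $\alpha$, the derivatives of $T_{\tau,\alpha}$ of order}\\
\text{less than $l+c(\tau)+|\alpha|$ vanish on $\tau\cap F$.}
\end{array}
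\end{equation}

\begin{lemma}\label{lem:trace}
Let $T\in\N_0$. Then $T_{\tau,\alpha}=0$ for all $\tau\subseteq F$, and for every polynomial $\phi$,
\[
[\phi\delta_F,T]=\tfrac12\ip{\phi,T_{K_F,0}}_F .
\]
\end{lemma}

\begin{proof}
The first claim is immediate from~\eqref{eq:N}. The term of $T$ on $K_F$ gives the stated value by~\eqref{eq:cons}. For every other $\tau\not\subseteq F$ that meets $F$, the simplex $\sigma=\tau\cap F$ has dimension at most $d-2$. The function $\d^\alpha_\tau(\rho_\veps*(\phi\delta_F))$ is $O(\veps^{-1-|\alpha|})$ and is supported within distance $\veps$ of $F$. By~\eqref{eq:geom}, this support meets $\tau$ only within distance $C\veps$ of $\sigma$. That part of $\tau$ has measure $O(\veps^{\dim\tau-\dim\sigma})$, and on it $T_{\tau,\alpha}=O(\veps^{c(\tau)+|\alpha|})$ by~\eqref{eq:N}. The contribution of $\tau$ is thus $O(\veps^{d-1-\dim\sigma})$, which tends to zero.
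\end{proof}

For the next lemma we use the following form of Holmgren's theorem \cite[Theorem~8.6.8]{Hor}. Let $X_1\subseteq X_2$ be open convex sets in $\RRR^d$, and let $\chi(\d)$ be an operator with constant coefficients. Suppose that every characteristic hyperplane that meets $X_2$ also meets $X_1$. Then every distribution $T$ on $X_2$ that satisfies $\chi(\d)T=0$ and vanishes on $X_1$ is zero. Distances below are measured in $\tn\cdot$.

\begin{lemma}\label{lem:holm}
Let $F$ be of type (b), and let $\chi=\chi_x$ for some $x\in F$. Then
\[
\dist(T,\N_0)\le Ch^k\dist(\chi(\d)T,\N_{-k})\qquad\forall T\in\M_s(\omega_F).
\]
\end{lemma}

\begin{proof}
We first show that the induced map
\begin{equation}\label{eq:quot}
\chi(\d):\ \M_s(\omega_F)/\N_0\to\M_{s+k}(\omega_F)/\N_{-k}
\end{equation}
is injective. Suppose $\chi(\d)T\in\N_{-k}$. Place the origin at a point $y\in F$, and let $T^{(i)}$ be the part of $T$ of degree $i<0$ there. Then $\chi(\d)T^{(i)}$ is the part of $\chi(\d)T$ of degree $i-k<-k$, so it vanishes on $\RRR^d$. Moreover, $T^{(i)}$ is supported in the tangent cone of $\omega_F$ at $y$, so it vanishes on $\varGamma_y$. A hyperplane that misses $\varGamma_y$ has a unit normal in $\varGamma_y^*$, and hence is not characteristic. Holmgren's theorem, with $X_1=\varGamma_y$ and $X_2=\RRR^d$, gives $T^{(i)}=0$. Thus $T\in\N_0$.

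To see that the bound is uniform, suppose that the smallest singular values of the maps~\eqref{eq:quot} tend to zero along a sequence of admissible patches and polynomials. Here each patch has been translated and dilated so that $0\in F$ and $h=1$. The tangent cone of $\omega_F$ is the same at all relatively interior points of a subsimplex of $F$, so one cone from $\mathcal G$ for each subsimplex suffices in the argument above. Passing to a subsequence, we may assume that these cones, the degree $k$, and the combinatorial type of the patch are fixed. We may also assume that the vertices, the normal bases, the weights $h_\tau$, and the coefficients of $\chi$ converge.

By shape regularity and~\eqref{eq:geom}, the limit patch is again a conforming complex of nondegenerate simplices. Its tangent cones still miss the chosen cones $\varGamma$, because these are open, and $|\chi|\ge1/\varLambda$ still holds on each $\varGamma^*$. So~\eqref{eq:quot} is injective in the limit. Now express all coefficients $T_{\tau,\alpha}$ in barycentric coordinates. By~\eqref{eq:N}, the spaces $\N_0$ and $\N_{-k}$ become fixed subspaces of fixed finite-dimensional spaces. By~\eqref{eq:tang}, the matrices of~\eqref{eq:quot} converge to the injective matrix of the limit patch. This is a contradiction.
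\end{proof}

\begin{lemma}\label{lem:bdr}
Let $\eta_F^2=\sum_{K\cap F\ne\emptyset}\eta_K^2$. For every boundary facet $F$,
\[
\big|[\varPhi_F,\varPsi]-\tfrac12\ip{D_nU,SU}_F\big|\le C\eta_F\big(\|\ut\|_{K_F}+\eta_F\big).
\]
\end{lemma}

\begin{proof}
For type (a), both terms on the left vanish. For type (c), we have $\varPsi=SU$ near $F$, so the left hand side is zero by~\eqref{eq:cons}.

Let $F$ be of type (b). Choose $x_F\in F$, and let $A^F=\sum_jA_j(x_F)\d_j$, with values taken from $K_F$. Write $\chi=\chi_{x_F}$ and $Q=Q_{x_F}$, so that $Q(\d)A^F=\chi(\d)\varTheta$. Put
\[
g=\sum_{K\cap F\ne\emptyset}g_K,\qquad G=\sum_{K\cap F\ne\emptyset}(A^Kg_K+e_K).
\]
By~\eqref{eq:inv}, \eqref{eq:exact} and Assumption~\ref{asm:coef},
\begin{equation}\label{eq:G}
\tn G\le Ch^{-1}\eta_F,\qquad\tn{G-A^Fg}\le C\eta_F .
\end{equation}
Near $F$, equation~\eqref{eq:exact} shows that $G$ equals $\A\ut+\varPhi$, which consists of polynomial densities on elements and facets. Hence $G\in\N_{-1}$, and its only coefficient on $F$ is $G_{F,0}=D_n(U-\ut)$. The first bound in~\eqref{eq:G} and a trace inequality for polynomials now give
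\begin{equation}\label{eq:flux}
\|G_{F,0}\|_F\le Ch^{-1/2}\eta_F,\qquad
h\tn{\varPhi_F}=h^{1/2}\|D_nU\|_F\le C\big(\|\ut\|_{K_F}+\eta_F\big).
\end{equation}

Applying $Q(\d)$ in the second bound of~\eqref{eq:G}, we obtain
\[
\tn{Q(\d)G-\chi(\d)\varTheta g}\le Ch^{1-k}\eta_F,\qquad Q(\d)G\in\N_{-k}.
\]
Lemma~\ref{lem:holm}, applied to each component, yields a splitting
\begin{equation}\label{eq:split}
\varTheta g=g'+g'',\qquad\tn{g'}\le Ch\eta_F,\qquad g''\in\N_0 .
\end{equation}
By~\eqref{eq:inv}, it follows that $\tn{Q(\d)G-\chi(\d)g''}\le Ch^{1-k}\eta_F$.

Let $\gamma=g''_{K_F,0}$. By Lemma~\ref{lem:trace}, $g''=\gamma\delta_{K_F}$ near the relative interior of $F$, and there $\d_n\delta_{K_F}=-\delta_F$. So the coefficient of $Q(\d)G-\chi(\d)g''$ with index $(F,k-1)$ is $Q(n)G_{F,0}+\chi(n)\gamma$. Setting $L(x)=Q_x(n)/\chi_x(n)$, we conclude that
\[
\|L(x_F)G_{F,0}+\gamma\|_F\le Ch^{1/2}\eta_F .
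\]
On $F$ we have $LG_{F,0}=\varTheta(U-\ut)$ and $|L-L(x_F)|\le Ch$. Together with~\eqref{eq:flux}, this gives
\begin{equation}\label{eq:gamma}
\|\varTheta(\ut-U)-\gamma\|_F\le Ch^{1/2}\eta_F .
\end{equation}

Finally, let $\phi=S^tD_nU$, and recall that $\varTheta\phi=\phi$. By~\eqref{eq:cons}, \eqref{eq:split} and Lemma~\ref{lem:trace},
\begin{align*}
[\varPhi_F,\varPsi]
&=\tfrac12\ip{\phi,\ut}_F-[\phi\delta_F,\varTheta g]+\sum_{K\cap F\ne\emptyset}[(S-S_K)^t\varPhi_F,g_K]\\
&=\tfrac12\ip{\phi,U}_F+\tfrac12\ip{\phi,\varTheta(\ut-U)-\gamma}_F-[\phi\delta_F,g']\\
&\qquad+\sum_{K\cap F\ne\emptyset}[(S-S_K)^t\varPhi_F,g_K].
\end{align*}
Each of the last three terms is bounded by $Ch\tn{\varPhi_F}\eta_F$, due to~\eqref{eq:gamma}, \eqref{eq:split}, and $|S-S_K|\le Ch$, respectively. The second bound in~\eqref{eq:flux} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
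Sum Lemma~\ref{lem:bdr} over the boundary facets and combine it with Lemma~\ref{lem:int} to get
\[
(Z\ut,\ut)+\tfrac12\ip{D_nU,SU}_{\d\om}\le C\eta\,(\|\ut\|+\eta).
\]
By Assumption~\ref{asm:pos}, $\|\ut\|\le C\eta$. Since $\|u-\ut\|\le\eta$, this proves~\eqref{eq:stab}.

Problem~\eqref{eq:method} is a finite-dimensional linear least squares problem. So it has a solution, and orthogonality of the minimal residual implies that
\[
\eta(u_h-w,U_h-V;0)\le\eta(w,V;f)\qquad\forall(w,V)\in X_h .
\]
Two solutions differ by an element on which $\eta(\cdot,\cdot\,;0)$ vanishes. Thus~\eqref{eq:stab} shows that $u_h$ is unique and that $\|u_h-w\|\le C\eta(w,V;f)$. For any $u\in W$, by~\eqref{eq:b},
\begin{align*}
(f,y)_K-b_K(w,V;y)&=(f-Au,y)_K+(u-w,A^*y)_K\\
&\quad+(A(u-V),y)_K-(u-V,A^*y)_K .
\end{align*}
Using this for $K\notin\sh$, and the triangle inequality for $K\in\sh$, we obtain~\eqref{eq:qo}, as well as its version with~\eqref{eq:inorm}.
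\end{proof}

\begin{remark}
If $\sh=\emptyset$, the proof of~\eqref{eq:stab} uses only two properties of the interior fluxes: they are polynomials of degree at most $p+q+1$, and they cancel between neighbors. So~\eqref{eq:stab} also holds for interface variables that are discontinuous from one facet to the next, such as those used for computations in~\cite{BDS18,EW19}.
\end{remark}

\section{Maxwell equations and other applications}\label{sec:maxwell}

\subsection{The spacetime cavity problem}
Let $\om=(0,T)\times\om_0$, where $\om_0\subset\RRR^3$ is a Lipschitz polyhedron, not necessarily convex. Let $\oh$ be any shape regular simplicial mesh of this four-dimensional domain, and let $h=\max_Kh_K$. No causality or time step condition is imposed. The permittivity $\epsilon$ and permeability $\mu$ are symmetric, uniformly positive definite matrix functions of space and time. For $u=(E,H)$, consider $Au=f$ with
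\begin{equation}\label{eq:maxwell}
Au=\big(\d_t(\epsilon E)-\curl H,\ \ \d_t(\mu H)+\curl E,\ \ \dive(\epsilon E),\ \ \dive(\mu H)\big),
\end{equation}
subject to $u=0$ at $t=0$ and $\nu\times E=0$ on the wall $(0,T)\times\d\om_0$, whose normal is $n=(0,\nu)$. Let $W_h$ be the space of continuous piecewise polynomial fields of degree $p+1$ that satisfy these conditions, and let $\sh=\emptyset$.

\begin{corollary}\label{cor:maxwell}
Suppose $\epsilon$ and $\mu$ are Lipschitz and piecewise polynomial of degree $q$, and $r\ge4(p+q)+5$. Then~\eqref{eq:stab} and~\eqref{eq:qo} hold with no restriction on $h$. If $p\ge1$ and the exact solution is in $H^{p+2}(\om)^6$, then
\begin{equation}\label{eq:rate}
\|E-E_h\|+\|H-H_h\|\le Ch^{p+1}\|(E,H)\|_{H^{p+2}(\om)} .
\end{equation}
If instead $\epsilon$ and $\mu$ are in $C^{p+2}(\bar\om)$ and the method uses their Lagrange interpolants of degree $q=p+1$, then~\eqref{eq:rate} holds for all sufficiently small $h$, with $C$ depending also on their $C^{p+2}$ norms.
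\end{corollary}

\begin{proof}
Assumption~\ref{asm:coef} is clear. Let $M=\operatorname{diag}(\epsilon,\mu)$ and $Su=\varsigma(t)(E,H,0,0)$, where $\varsigma(t)=(2T-t)^l$. Then all $S^tA_j$ are symmetric and
\[
Z=\tfrac12(\varsigma\,\d_tM-\varsigma'M),
\]
which is uniformly positive definite for a large enough integer $l$. The boundary integrand $D_nU\cdot SU$ is zero at $t=0$ and on the wall, and it is nonnegative at $t=T$. So Assumption~\ref{asm:pos} holds.

The facets at $t=0$ are of type (a). At $t=T$ we use the outer half space, for which $D_n=M$ is invertible. On the wall we use cones $\RRR\times\varGamma_0$, where $\varGamma_0$ is taken from a finite family of exterior cones of $\om_0$. All the corresponding vectors $\xi$ have the form $(0,\nu)$ with $|\nu|=1$, and
\[
D_\xi(E,H)=(-\nu\times H,\ \nu\times E,\ \nu\cdot\epsilon E,\ \nu\cdot\mu H)
\]
is uniformly injective. By~\eqref{eq:det}, these facets are of type (b), so Theorem~\ref{thm:main} applies.

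The Lagrange interpolant of the exact solution lies in $W_h$, and $\|\cdot\|_W\le C\|\cdot\|_{H^1(\om)}$. Hence~\eqref{eq:qo} gives~\eqref{eq:rate}. For the last claim, apply the theorem to the operator $A_h$ with interpolated coefficients. These are uniformly Lipschitz and, for small $h$, uniformly positive definite. Their error in $W^{1,\infty}(\om)$ is $O(h^{p+1})$, so $\|f-A_hu\|\le Ch^{p+1}\|u\|_{H^1(\om)}$.
\end{proof}

\begin{remark}\label{rem:six}
With the divergence equations included, approximation by $W_h$ in the graph norm is suited to solutions in $H^1$. For singular fields, one may drop the last two components of~\eqref{eq:maxwell} and let $\sh$ consist of the elements that touch the wall. The wall facets are then of type (c), and Theorem~\ref{thm:main} again applies. It also applies if $\epsilon$ and $\mu$ jump across stationary interfaces resolved by the mesh, provided the elements that touch those interfaces are added to $\sh$. Any piecewise polynomial subspace of the graph space with the above initial and boundary conditions may then serve as $W_h$.
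\end{remark}

\subsection{Two further examples}
In both examples, $\sh=\emptyset$.

\begin{example}[Acoustic waves]
Let $\om=(0,T)\times\om_0$, where $\om_0$ is a Lipschitz polytope of any dimension. For a pressure $\varphi$ and a velocity $v$, consider
\[
A(\varphi,v)=\big(\d_t(a\varphi)+\dive v,\ \ \d_t(bv)+\grad\varphi\big),
\]
with zero initial values and $\varphi=0$ on the wall. The scalar coefficients $a$ and $b$ are uniformly positive, Lipschitz and piecewise polynomial. Assumption~\ref{asm:pos} holds with $S=\varsigma(t)I$, and the facets at $t=0$ and $t=T$ are treated as before. On the wall, $D_nU$ has only a pressure component, so we let $\varTheta$ be the projection onto that component. For $\xi=(\xi_0,\xi')$, let $Q_x(\xi)$ have the first row $(b\xi_0,-\xi')$ and zero rows otherwise. Then
\[
Q_x(\xi)D_\xi=(ab\,\xi_0^2-|\xi'|^2)\,\varTheta,
\]
and the scalar factor equals $-1$ on unit vectors with $\xi_0=0$. Thus the wall facets are of type (b), and the analogue of Corollary~\ref{cor:maxwell} holds under~\eqref{eq:r}. This covers the practical version of the method of~\cite{GS19} on simplicial meshes.\qeg
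\end{example}

\begin{example}[Advection]
Let $\om$ be convex and $Au=\dive(\beta u)+cu$, with coefficients as in Assumption~\ref{asm:coef}. Suppose that $c+\frac12\dive\beta$ is uniformly positive, and take $S=1$. Suppose also that on each boundary facet either $\beta\cdot n=0$, or $U=0$ is imposed, or $\beta\cdot n$ is uniformly positive. Then Theorem~\ref{thm:main} gives convergence of order $p+1$ in $L^2$ for smooth solutions. For constant $\beta\ne0$ and $c=0$, the same is true with $S=c_0-\beta\cdot x$ and a large constant $c_0$. No subgrid, no weight in the test norm, and no condition on the interior facets is needed.\qeg
\end{example}

\section{Instability at a glancing boundary}\label{sec:counter}

We now show that Theorem~\ref{thm:main} is false without Assumption~\ref{asm:bdr}. On $\om=(0,1)^2$, with coordinates $(x,y)$, let
\begin{equation}\label{eq:cex}
Au=\big(\d_xu_1-x\,\d_yu_1+u_1,\ \ x\,\d_yu_2+u_2\big).
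\end{equation}
Impose $u_1=0$ on the sides $x=0$ and $y=1$, and $u_2=u_1$ on the side $y=0$. The first component leaves through the bottom side and is reflected into the second. The problem is wellposed: integrating along characteristics determines $u_1$ and then $u_2$, and the energy identity gives $\|u\|\le\|Au\|$. Let $W_h$ consist of the continuous piecewise polynomials of degree $p+1$ that satisfy the boundary conditions. Assumptions~\ref{asm:coef} and~\ref{asm:pos} hold with $q=1$ and $S=Z=I$. The bottom side is noncharacteristic except at its left endpoint.

\begin{theorem}\label{thm:counter}
Let $\oh$ be obtained by bisecting the squares of a uniform grid of size $h=i^{-2}$, where $i\ge2$ is an integer, and let $\sh=\emptyset$. For the system~\eqref{eq:cex}, every $p\ge3$, and every $r$, there is a constant $C_r$ independent of $h$ such that
\[
\inf_{(u,U)\in X_h,\ u\ne0}\frac{\eta(u,U;0)}{\|u\|}\le C_r\,h^{1/4}.
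\]
\end{theorem}

\begin{proof}
Put $\delta=h^{1/2}$. Then $F=[\delta,\delta+h]\times\{0\}$ is an edge of an element $K$. Let $\lambda_1,\lambda_2$ be the barycentric coordinates of its endpoints. Set $U_1=\lambda_1\lambda_2(\lambda_1-\lambda_2)$ on $K$ and $U_1=0$ elsewhere, and let $\phi(x)=U_1(x,0)$. Let $\vartheta(y)$ be the piecewise linear interpolant of $e^{-y/\delta}$ on the grid, and let $\bar\vartheta$ be the step function equal to $\vartheta$ at the lower end of each grid interval. Define
\[
U_2=\phi(x)\vartheta(y),\qquad u_1=0,\qquad u_2=\phi(x)\bar\vartheta(y).
\]
Then $(u,U)\in X_h$ and $\|u\|^2\ge C^{-1}h\delta=C^{-1}h^{3/2}$. The form and the test norm split into their two components, which we estimate separately.

On the support of $\phi$ we have $x=\delta(1+O(h/\delta))$. Hence
\[
|\vartheta-\bar\vartheta|+|x\vartheta'+\vartheta|\le C(h/\delta)\,\bar\vartheta .
\]
By the second expression in~\eqref{eq:b}, the second component contributes at most $Ch^{1/2}\|u\|$ to $\eta$.

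The first component contributes only on $K$, through the functional $v\mapsto\int_Fx\phi v$. Let $v\in P_r(K)$ satisfy
\[
\|v\|_K^2+\|-\d_xv+x\,\d_yv+v\|_K^2=1.
\]
Since $x\le2\delta$ on $K$, inverse inequalities give
\[
\|v\|_{L^\infty(K)}\le C_rh^{-1},\qquad
\|\d_xv\|_{L^\infty(K)}\le C_rh^{-1}\|\d_xv\|_K\le C_rh^{-1}(1+\delta/h).
\]
The function $\phi$ has mean zero, so it has a primitive $\phi_1$ that vanishes at both ends of $F$ and satisfies $|\phi_1|\le h$. Therefore
\[
\Big|\int_Fx\phi v\Big|=\Big|\int_F(x-\delta)\phi v-\delta\int_F\phi_1\,\d_xv\Big|\le C_r\big(h+\delta h+\delta^2\big)\le C_rh .
\]
Altogether, $\eta\le C_rh+Ch^{1/2}\|u\|\le C_rh^{1/4}\|u\|$.
\end{proof}

By Theorem~\ref{thm:main}, this instability disappears for $r\ge2p+5$ once the elements that touch $\d\om$ are placed in $\sh$.

\section{Conclusion}

For Friedrichs systems, we have shown that polynomial test functions of an explicit degree make the field variable of the ultraweak DPG method stable, even on meshes where no uniformly bounded Fortin operator exists. Variable coefficients, mesh grading, and characteristic interior facets cause no loss. The boundary can cause a loss, as Theorem~\ref{thm:counter} shows. Theorem~\ref{thm:main} shows that it does not do so when it is noncharacteristic in the sense of Assumption~\ref{asm:bdr}, and that one layer of elements in strong form is a remedy in all other cases.

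Several questions are not settled here. We do not claim that the degree in~\eqref{eq:r} is minimal, and we have not tracked the dependence of the constants on $p$. The analysis is restricted to simplices and relies on the multiplier of Assumption~\ref{asm:pos}. It does not establish the reliability of $\eta$ as an error estimator. Finally, we do not know whether the layer in Remark~\ref{rem:six} is necessary for Maxwell equations without the divergence constraints.

\end{document}
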